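\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BP}{\mathbb{P}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Forced digits and Bernoulli convolutions]
{Forced digits and the dimension of Bernoulli convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_\be$ be the Bernoulli convolution with parameter $\be\in(1,2)$ and let
$H_\be$ be its Garsia entropy. Hare and Sidorov proved that $H_\be>0.82$ and
$\dim(\mu_\be)\ge0.82$, using a computer search together with theorems of
Hochman and of Breuillard and Varj\'u. We give a short proof of both
inequalities which needs none of these. It consists of one counting argument
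and five cases that can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction and summary}

A Bernoulli convolution is the law of a number whose digits in a non-integer
base are chosen by tossing a coin. To be precise, let $\be>1$, let $\BP$ be the
fair product measure on $\{0,1\}^\BN$, where $\BN=\{1,2,\dots\}$, and put
\[
\pi(a)=\sum_{j=1}^\infty a_j\be^{-j},\qquad
\pi_n(a)=\sum_{j=1}^n a_j\be^{-j}.
\]
The \emph{Bernoulli convolution} $\mu_\be$ is the law of $\pi$. Its
\emph{dimension} is
\[
\dim(\mu_\be)=\inf\{\dim_H E: E\text{ is Borel and }\mu_\be(E)=1\}.
\]
Since $\mu_\be$ is exact-dimensional \cite{FH}, this number is also the almost
sure value of its local dimension. If $H(\pi_n)$ denotes the Shannon entropy of
the law of $\pi_n$, then \emph{Garsia's entropy} \cite{Garsia} is
\[
H_\be=\lim_{n\to\infty}\frac{H(\pi_n)}{n\log\be};
\]
the limit exists by subadditivity.

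For $\be\in(1,2)$ these quantities depend on the arithmetic of $\be$. Garsia
\cite{Garsia} showed that $H_\be<1$ when $\be$ is a Pisot number. Hochman's
work \cite{Hochman} gives $\dim(\mu_\be)=\min\{H_\be,1\}$ for algebraic $\be$,
and Varj\'u \cite{Varju} proved that $\dim(\mu_\be)=1$ for transcendental
$\be$. The recent preprints \cite{KK,OpenAI} extend the entropy formula to all
self-similar measures on the line. Such a formula still leaves the entropy to
be estimated.

Hare and Sidorov \cite{HS} proved that $H_\be>0.82$ for all $\be\in(1,2)$ by a
computer analysis of the overlaps between words of length up to~18. From this
they deduced that $\dim(\mu_\be)\ge0.82$, using Hochman's theorem and an
approximation theorem of Breuillard and Varj\'u \cite{BV}. The constant was
later raised to $0.96399$ by Kleptsyn, Pollicott and Vytnova \cite{KPV} and to
$0.98040856$ by D.-J.~Feng and Z.~Feng \cite{FF}. Both of these proofs are also
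computer-assisted, and treat a large number of short parameter intervals.

We do not compete with these constants. Our aim is to prove the theorem of Hare
and Sidorov in full by elementary means.

\begin{thm}\label{thm:main}
For every $\be\in(1,2)$, both $\dim(\mu_\be)$ and $H_\be$ are greater than
$0.82$.
\end{thm}

The idea is to freeze the digits outside a periodic set of positions $A$. A
digit in $A$ is \emph{forced} if the effect on $\pi$ of flipping it cannot be
undone by changing later digits in $A$. Each forced digit halves the
probability of landing in a given short interval, so the frequency of forced
digits bounds both the dimension and the entropy from below. This is proved in
Section~\ref{sec:theory}, where the only tools are Birkhoff's ergodic theorem,
the mass distribution principle and the concavity of entropy. The frequency is
monotone in $\be$, so it suffices to estimate it at a few parameters. In
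Section~\ref{sec:est} we do so using the symmetry $0\leftrightarrow1$.

Several ingredients have appeared before. The closest work is \cite{FF}. For
$A=\BN$, the dimension bound in Proposition~\ref{prop:forced} also follows from
\cite[Theorem~1.1]{FF}, which rests on the projection entropy formula of
\cite{FH}: one partitions the support into the overlap interval and the two
intervals beside it. See also \cite[Section~6]{FF} for $\be$ close to~2.
Kempton \cite[Section~4]{Kempton} counted $\be$-expansions by applying the
ergodic theorem to visits to the overlap interval, in his case for
Lebesgue-typical points. Passing from $\be$ to a power of $\be$ is taken from
\cite{HS}, where it is credited to Varj\'u, and the first of our five cases is
essentially \cite[Corollary~2.2]{HS}. Discarding every third term of the series
is a device from the study of absolute continuity for almost every $\be$; see
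\cite{PS}. What we add is the observation that the count of forced digits,
applied to the full series and to two thinned ones, already gives $0.82$ for
every $\be$.

\section{Theoretical results}\label{sec:theory}

Let $\be>1$, and let $A\subset\BN$ be periodic with period $m$, meaning that a
positive integer $k$ lies in $A$ if and only if $k+m$ does. For $k\in A$ put
\[
Y_k(a)=\sum_{j\in A,\ j>k}a_j\be^{k-j},
\]
and define
\begin{equation}\label{eq:s}
s(\be,A)=\frac1m\sum_{k\in A,\ k\le m}\BP(Y_k<1).
\end{equation}
Each $Y_k(a)$ is non-increasing in $\be$, so \emph{$s(\be,A)$ is non-decreasing
in $\be$}.

\begin{prop}\label{prop:forced}
Both $\dim(\mu_\be)$ and $H_\be$ are at least $s(\be,A)/\log_2\be$.
\end{prop}

\begin{proof}
Fix $t$ with $0<t<s(\be,A)$. It suffices to show that both quantities are at
least $\alpha=t/\log_2\be$. Choose $\de>0$ so small that the right-hand side of
\eqref{eq:s} still exceeds $t$ when $\BP(Y_k<1)$ is replaced by
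$\BP(Y_k<1-\de)$. Call a position $k\in A$ \emph{forced for $a$} if
\[
T_k(a):=\sum_{j\in A,\ j>k}|a_j-a_k|\,\be^{k-j}<1-\de.
\]
The numbers $|a_j-a_k|$, $j>k$, are independent fair bits, so $T_k$ has the
same law as $Y_k$. Also $T_{k+m}=T_k\circ\sigma^m$, where $\sigma$ is the
shift. By the ergodic theorem for $\sigma^m$, the forced positions almost
surely have density greater than $t$. Hence the sets
\[
G_N=\{a:\text{for all $n\ge N$, at least $tn$ positions $k\le n$ are forced
for $a$}\}
\]
satisfy $\BP(G_N)\to1$. Fix $N$ with $\BP(G_N)>0$. We claim that for every
$n\ge N$ and every interval $J$ of length at most $\de\be^{-n}$,
\begin{equation}\label{eq:key}
\BP\bigl(G_N\cap\pi^{-1}J\bigr)\le2^{-tn}=\be^{-\alpha n}.
\end{equation}

Suppose that two sequences $a$ and $b$ agree outside $A$ and first differ at a
position $k$ which is forced for $a$. If $a_k=0$, then $b_k=1$ and
\[
\pi(b)-\pi(a)\ge\be^{-k}-\sum_{j\in A,\ j>k}a_j\be^{-j}
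=\be^{-k}\bigl(1-T_k(a)\bigr)>\de\be^{-k}.
\]
If $a_k=1$, exchanging $0$ and $1$ in both sequences gives
$\pi(a)-\pi(b)>\de\be^{-k}$. So if $k\le n$, then $\pi(a)$ and $\pi(b)$ cannot
both lie in $J$.

Now condition on all the digits outside $A$, and let $S$ be the set of
sequences in $G_N\cap\pi^{-1}J$ having these digits. The prefixes of length at
most $n$ of the members of $S$ form a binary tree. For $a\in S$ and $k\le n$,
the vertex $a_1\dots a_{k-1}$ has only one child if $k\notin A$. By the
previous paragraph, the same holds if $k$ is forced for $a$. Thus, with
$r=\#(A\cap[1,n])$, every path from the root to a leaf meets at most $r-tn$
forks. A walk from the root which tosses a coin at each fork reaches any given
leaf with probability at least $2^{-(r-tn)}$, so there are at most $2^{r-tn}$
leaves. The cylinder defined by each leaf has conditional $\BP$-probability
$2^{-r}$. Hence $S$ has conditional probability at most $2^{-tn}$, and
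averaging over the digits outside $A$ proves \eqref{eq:key}.

\smallskip
\emph{Dimension.} By \eqref{eq:key}, the measure
$\nu(E)=\BP(G_N\cap\pi^{-1}E)$ satisfies $\nu(J)\le(\be|J|/\de)^\alpha$ for all
sufficiently short intervals $J$: choose $n$ with
$\de\be^{-n-1}<|J|\le\de\be^{-n}$. By the mass distribution principle, every
Borel set $E$ with $\nu(E)>0$ therefore has $\dim_H E\ge\alpha$. If
$\mu_\be(E)=1$, then $\nu(E)=\BP(G_N)>0$. Hence $\dim(\mu_\be)\ge\alpha$.

\smallskip
\emph{Entropy.} The value of $\pi_n$ confines $\pi$ to an interval of length
$\be^{-n}/(\be-1)$. This is covered by $K$ intervals of length $\de\be^{-n}$,
with $K$ independent of $n$. By \eqref{eq:key}, for $n\ge N$ each value of
$\pi_n$ has probability at most $K\be^{-\alpha n}/\BP(G_N)$ conditionally on
$G_N$. Since entropy is concave and non-negative,
\[
H(\pi_n)\ge\BP(G_N)\Bigl(\alpha n\log\be-\log\frac{K}{\BP(G_N)}\Bigr).
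\]
Thus $H_\be\ge\alpha\,\BP(G_N)$, and we let $N\to\infty$.
\end{proof}

\begin{cor}\label{cor:power}
If $\ga=\be^d$ with $d\in\BN$, then both $\dim(\mu_\be)$ and $H_\be$ are at
least $s(\ga,A)/\log_2\ga$.
\end{cor}

\begin{proof}
The set $dA=\{dk:k\in A\}$ has period $dm$, and $Y_{dk}$ for the pair
$(\be,dA)$ has the same law as $Y_k$ for the pair $(\ga,A)$. Hence
$s(\be,dA)=s(\ga,A)/d$. Apply Proposition~\ref{prop:forced} to $dA$.
\end{proof}

\section{The estimates}\label{sec:est}

We freeze every second digit, every third digit, or none.

\begin{lemma}\label{lem:est}
Let $\be>1$.
\begin{enumerate}
\item[(a)] If $\be^2>2$, then $s(\be,2\BN)=1/2$.
\item[(b)] If $\be^3>\be+2$, then $s(\be,\BN\setminus3\BN)\ge7/12$.
\item[(c)] If $k\in\BN$ and $\be^k(2-\be)<\be-1$, then
$s(\be,\BN)\ge2^k/(2^k+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $Y_2\le1/(\be^2-1)<1$ for every sequence.

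(b) Here, for every sequence,
\[
Y_2\le\ell:=\frac{\be^{-2}+\be^{-3}}{1-\be^{-3}}=\frac{\be+1}{\be^3-1}<1.
\]
Exchanging $0$ and $1$ turns $Y_2$ into $\ell-Y_2$, so
$\BP(Y_2\le\ell/2)\ge1/2$. The hypothesis implies $\be>3/2$. Hence
$Y_1=(a_2+Y_2)/\be$ is less than $1$ if $a_2=0$, and also if $a_2=1$ and
$Y_2\le\ell/2$. Since $a_2$ and $Y_2$ are independent, $\BP(Y_1<1)\ge3/4$.
Thus $s(\be,\BN\setminus3\BN)\ge\frac13\bigl(\frac34+1\bigr)=\frac7{12}$.

(c) Here $Y_1$ has the same law as $\pi$, so $s:=s(\be,\BN)=\BP(\pi<1)$.
Exchanging $0$ and $1$ turns $\pi$ into $\frac1{\be-1}-\pi$. Therefore
\[
1-s=\BP(\pi\ge1)=\BP\Bigl(\pi\le\frac{2-\be}{\be-1}\Bigr)
\le\BP(\pi<\be^{-k})=2^{-k}s.
\]
The last equality holds because $\pi(a)<\be^{-k}$ if and only if
$a_1=\dots=a_k=0$ and $\pi(\sigma^ka)<1$. Solving for $s$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By squaring $\be$ repeatedly if necessary, we obtain a power
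$\ga=\be^d\in(\sqrt2,2]$. By Corollary~\ref{cor:power}, it suffices to find a
periodic set $A$ with $s(\ga,A)/\log_2\ga>0.82$. The following table does this.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c|c}
\text{range of }\ga&\text{Lemma~\ref{lem:est}}&s(\ga,A)\ge&\log_2\ga\le&
\text{ratio}>\\ \hline
(\sqrt2,\ 1.525]&\text{(a)}&1/2&0.609&0.821\\
(1.525,\ 1.625]&\text{(b)}&7/12&0.701&0.832\\
(1.625,\ 1.755]&\text{(c)},\ k=1&2/3&0.812&0.821\\
(1.755,\ 1.9]&\text{(c)},\ k=2&4/5&0.930&0.860\\
(1.9,\ 2]&\text{(c)},\ k=3&8/9&1&0.888
\end{array}
\]
In the first row the hypothesis of the lemma holds throughout the range. Since
$s(\ga,A)$ is non-decreasing in $\ga$, in the other four rows we need it only
at the left endpoint, where it reads
\begin{align*}
1.525^3&=3.546\ldots>3.525,\\
1.625\cdot0.375&=0.609\ldots<0.625,\\
1.755^2\cdot0.245&=0.7546\ldots<0.755,\\
1.9^3\cdot0.1&=0.6859<0.9.\qedhere
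\end{align*}
\end{proof}

\end{document}
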